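# A short derivation of the vortex reconnection and loop birth rates of a random wavefield

Claude

*Autonomous unpublished manuscript*

*Abstract*

The vortex lines of a complex scalar wave can reconnect, and closed loops of them can be born or die. Hannay found the mean rates of these events, $R$, $B$ and $D$, for a stationary isotropic Gaussian wavefield with an arbitrary power spectrum. A short proof of his formulas is given here. The overall phase of the wave is treated as an extra coordinate. Events then become simple zeros of a Gaussian map with a triangular Jacobian matrix, and the counting weight is a product of three independent factors. Two factors are averaged at sight, and the third needs only the exponential distribution. The same argument gives the rate of pair creation in two dimensions, and shows that with probability one no other kind of event occurs.

## 1. *Introduction*

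The vortices of a wavefield $\psi(\mathbf r,t)=f+ig$ are its zeros. They are points in $d=2$ space dimensions and lines in $d=3$. They move smoothly wherever the spatial gradients $\nabla f$ and $\nabla g$ are linearly independent. An *event* is a point of spacetime at which $\psi=0$ and these gradients are dependent. Generically [Berry and Dennis 2007] the zero set is still smooth in spacetime there, and time, restricted to it, has a nondegenerate stationary point. A minimum is a *birth* of a pair or loop, a maximum is a *death*, and a saddle is a *reconnection*.

The random wavefield is a superposition of plane waves with independent uniform phases. Its normalized power spectrum is a probability distribution of $(\mathbf k,\omega)$ in which the direction of $\mathbf k$ is uniform and independent of $(|\mathbf k|,\omega)$. No dispersion relation is imposed, and $\omega$ may take either sign. An over-bar denotes a spectral average, and angle brackets denote an ensemble average. Precisely, $f$ and $g$ are jointly Gaussian with mean zero, and

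$$\langle\psi(\mathbf r,t)\,\psi^*(\mathbf r',t')\rangle=2\,\overline{e^{i\mathbf k\cdot(\mathbf r-\mathbf r')-i\omega(t-t')}},\qquad \langle\psi(\mathbf r,t)\,\psi(\mathbf r',t')\rangle=0. \tag{1}$$

Since events are classified by second derivatives, $\psi$ is taken to be twice continuously differentiable. Put

$$K_2=\overline{k_x^2}>0,\qquad K_4=\overline{k_x^4},\qquad W=\sqrt{\overline{\omega^2}-\overline\omega^{\,2}}.$$

**Theorem** [Hannay 2017]. *With probability one, every event is a birth, a death or a reconnection. In two dimensions the mean rates per unit area are*

$$B=D=\frac{W}{2\pi^2}\sqrt{K_4-K_2^2}. \tag{2}$$

*In three dimensions the mean rates per unit volume are*

$$R=W\sqrt{\frac{K_4^3}{12\pi^4K_2\,(K_4-K_2^2)}},\qquad B=D=\frac R2-\frac W2\sqrt{\frac{9K_2^3}{16\pi^4}}. \tag{3}$$

Hannay's derivation starts from the joint density of sixteen variables, which requires inverting an $8\times8$ matrix. It then reduces a twelve-fold integral to a contour integral. Much of the labour comes from a quartic weight in which $f$ and $g$ are mixed. The proof below removes the mixing by turning the phase of $\psi$ until the gradient of its real part vanishes. It needs no matrix inversion or contour integration. The one counting result quoted is the standard Kac–Rice formula, the rigorous form of the delta function count from which Hannay also begins.

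The ingredients have precedents. Gauge transformations enter the local analysis of events in [Berry and Dennis 2007]. The phase angle acts as a Lagrange multiplier, and multipliers are counted among the Kac–Rice unknowns in, for example, [Fyodorov 2016]. Adjoining an angle to obtain a Gaussian field is familiar from $\chi^2$ fields [Adler and Taylor 2007]. General formulas for stationary points of a function restricted to a random zero set are in [Gayet and Welschinger 2015, Gayet 2022], and the latter contains a general form of (7) below. The splitting of a $2\times2$ determinant in section 3 is classical for random surfaces, whose stationary points were counted in [Longuet-Higgins 1957]. The contribution here is to combine these so that the rates factorize.

Section 2 sets up the count and applies it in two dimensions. Section 3 completes the three dimensional case, and section 4 records two checks.

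## 2. *Random wavefield in two dimensions: the count, and vortex pairs*

Only the last paragraph of this section uses $d=2$, so until then $d$ may be 2 or 3. Subscripts on fields denote derivatives. Introduce an angle $\theta$ and define

$$u+iv=e^{-i\theta}\psi,\qquad F(\mathbf r,t,\theta)=(u,\,v,\,\nabla u). \tag{4}$$

Thus $F$ is a Gaussian map from $\mathbb R^{d+2}$ to itself. Since $\nabla u=\cos\theta\,\nabla f+\sin\theta\,\nabla g$, the point $(\mathbf r,t)$ is an event exactly when $F=0$ for some $\theta\in[0,\pi)$.

Let $H$ be the spatial Hessian of $u$, restricted to the $d-1$ directions perpendicular to $\nabla v$. The rate of events of a given type will be shown to be

$$\Omega=\pi\,p\,\big\langle\,|u_t|\;|\nabla v|^2\,|\det H|\;\chi\,\big\rangle_0 . \tag{5}$$

Here $p$ is the probability density of $F$ at zero, $\langle\cdot\rangle_0$ is the average conditional on $F=0$, and $\chi$ is the indicator of the type. This formula is first justified and then evaluated.

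*Justification.* The Kac–Rice formula is used in the following form (sources are given in the appendix).

> Let $F:\mathbb R^n\to\mathbb R^n$ be a continuously differentiable Gaussian field whose value at every point has the same nondegenerate distribution, with density $p$ at zero. With probability one, $\det F'\ne0$ at every zero. If $\chi$ is the indicator of an open set of matrices, the mean number of zeros with $\chi(F')=1$ in a bounded Borel set $A$ is
> $$p\int_A\big\langle\,|\det F'(s)|\,\chi(F'(s))\;\big|\;F(s)=0\,\big\rangle\,ds .$$

The map (4) qualifies: as verified in the evaluation below, its components are independent, with variances $1,1,K_2,\dots,K_2$.

At a zero of $F$, choose Cartesian coordinates $(\xi,z)\in\mathbb R^{d-1}\times\mathbb R$ with $\nabla v$ along the $z$ axis. From (4), $u_\theta=v$ and $v_\theta=-u$. The Jacobian matrix at the zero is therefore block triangular:

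$$\frac{\partial(u,\,v,\,\nabla_\xi u,\,u_z)}{\partial(t,\,z,\,\xi,\,\theta)}=\begin{pmatrix}u_t&0&0&0\\ \ast&v_z&0&0\\ \ast&\ast&H&0\\ \ast&\ast&\ast&v_z\end{pmatrix},\qquad |\det F'|=|u_t|\,|\nabla v|^2\,|\det H|. \tag{6}$$

So with probability one, $u_t$, $\nabla v$ and $\det H$ are nonzero at every zero of $F$. In particular each event has just one angle $\theta\in[0,\pi)$, since two would force $\nabla\psi=0$.

The matrix also gives the type of the event. Its upper left $2\times2$ block is invertible. By the implicit function theorem, with $\theta$ held fixed, the set $\psi=0$ is locally a $C^2$ graph $t=\tau(\xi)$, $z=Z(\xi)$. Both functions are stationary at the event, because $\nabla_\xi u=\nabla_\xi v=0$. Differentiating $u(\xi,Z(\xi),\tau(\xi))=0$ twice, and using $u_z=0$, gives

$$\tau''=-H/u_t . \tag{7}$$

This is nonsingular. The event is thus a birth, a death or a reconnection according as $-H/u_t$ is positive definite, negative definite or indefinite. Each case is an open condition on the entries of $F'$.

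By (1), the statistics do not depend on $\mathbf r$, $t$ or $\theta$. Taking $A$ to be a unit box in spacetime times $[0,\pi)$ proves (5).

*Evaluation.* Every variable needed has the form $\mathrm{Re}(Le^{-i\theta}\psi)$, where $L$ is a differential operator that multiplies a plane wave by a 'symbol' $P(\mathbf k,\omega)$. Differentiating (1) shows that variables with symbols $P$ and $Q$ have covariance $\mathrm{Re}\,\overline{PQ^*}$. The variables and their symbols can be arranged as follows.

| | real symbol | imaginary symbol |
|---|---|---|
| even in $\mathbf k$ | $u\ \leftrightarrow\ 1$ | $v\ \leftrightarrow\ -i$ |
| even in $\mathbf k$, mean zero | $u_{jl}+K_2\delta_{jl}u\ \leftrightarrow\ K_2\delta_{jl}-k_jk_l$ | $u_t-\overline\omega v\ \leftrightarrow\ -i(\omega-\overline\omega)$ |
| odd in $\mathbf k$ | $\nabla v\ \leftrightarrow\ \mathbf k$ | $\nabla u\ \leftrightarrow\ i\mathbf k$ |

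Entries in different columns are uncorrelated, because $PQ^*$ is imaginary. The last row is uncorrelated with the others by the symmetry $\mathbf k\to-\mathbf k$. The first two rows are uncorrelated because the symbols in the second have mean zero. Being jointly Gaussian, *all six entries are independent*. The variables $u$ and $v$ have variance 1, and each gradient has covariance matrix $K_2I$, so

$$p=(2\pi)^{-(d+2)/2}K_2^{-d/2}.$$

Conditioning on $F=0$ sets three entries of the table to zero and leaves the other three unaffected. These are then $u_t$, $\nabla v$ and the matrix $(u_{jl})$. Hence

$$\langle|u_t|\rangle_0=W\sqrt{2/\pi},\qquad \langle|\nabla v|^2\rangle_0=d\,K_2 .$$

The matrix is independent of $u_t$ and $\nabla v$, and its distribution is invariant under rotations. So whatever their values, $H$ is distributed as the fixed block

$$M=(u_{jl}+K_2\delta_{jl}u)_{1\le j,l\le d-1}.$$

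Reversing the sign of $u_t$ preserves the joint distribution and, by (7), exchanges births with deaths. Therefore $B=D$. Whether (7) is definite depends on $H$ alone, so (5) factorizes:

$$B+D=C_d\,\big\langle|\det M|\,\mathbf 1_{M\text{ definite}}\big\rangle,\qquad R=C_d\,\big\langle|\det M|\,\mathbf 1_{M\text{ indefinite}}\big\rangle, \tag{8}$$

where

$$C_d=\pi p\cdot W\sqrt{2/\pi}\cdot dK_2=\frac{d\,W\,K_2^{\,1-d/2}}{(2\pi)^{(d+1)/2}}. \tag{9}$$

Nothing has required $W\neq0$, so monochromatic waves, for which all rates vanish, are included.

In two dimensions $M$ is a single Gaussian variable with symbol $K_2-k_x^2$, and hence with variance $K_4-K_2^2$. Thus

$$B+D=\frac{2W}{(2\pi)^{3/2}}\sqrt{\frac2\pi}\sqrt{K_4-K_2^2}=\frac{W}{\pi^2}\sqrt{K_4-K_2^2},$$

which proves (2).

## 3. *Random wavefield in three dimensions: loops and reconnections*

Now $C_3=3W/(4\pi^2\sqrt{K_2})$, and $M$ is a $2\times2$ matrix. Write

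$$M=\begin{pmatrix}T+X&Y\\Y&T-X\end{pmatrix},\qquad \det M=T^2-S,\qquad S=X^2+Y^2 .$$

With $(k_x,k_y)=\rho(\cos\phi,\sin\phi)$, the symbols of $T$, $X$ and $Y$ are

$$K_2-\tfrac12\rho^2,\qquad-\tfrac12\rho^2\cos2\phi,\qquad-\tfrac12\rho^2\sin2\phi .$$

The angle $\phi$ is uniform and independent of $\rho$. So these symbols are orthogonal, and $T$, $X$, $Y$ are independent. Also $K_2=\frac12\overline{\rho^2}$ and $K_4=\frac38\overline{\rho^4}$. Setting $m=\frac14\overline{\rho^4}=\frac23K_4$, one has

$$\langle X^2\rangle=\langle Y^2\rangle=m/2,\qquad\langle T^2\rangle=m-K_2^2 .$$

In particular $S$ is exponentially distributed with mean $m$.

Reconnections are the case $S>T^2$. For $a\ge0$,

$$\int_a^\infty(s-a)\,e^{-s/m}\,\frac{ds}{m}=m\,e^{-a/m}.$$

Averaging in (8) first over $S$ and then over the Gaussian $T$ therefore gives

$$R=C_3\,m\,\big\langle e^{-T^2/m}\big\rangle=\frac{C_3\,m}{\sqrt{1+2\langle T^2\rangle/m}}=\frac{W}{2\pi^2}\sqrt{\frac{K_4^3}{3K_2\,(K_4-K_2^2)}}. \tag{10}$$

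Subtracting the two formulas in (8) removes the modulus:

$$R-(B+D)=C_3\,\langle S-T^2\rangle=C_3K_2^2=\frac{3W}{4\pi^2}K_2^{3/2}. \tag{11}$$

Together with $B=D$, equations (10) and (11) are (3), and the theorem is proved. ∎

Equation (11) also shows that reconnections outnumber births and deaths together whenever $W>0$.

## 4. *Checks*

Two special cases from [Hannay 2017] test the constants. Neither is part of the proof.

In two dimensions, let $(k_x,k_y,\omega)$ be uniform on the unit sphere. Then $W^2=K_2=1/3$ and $K_4=1/5$, so (2) gives $B+D=2/(3\sqrt{15}\,\pi^2)$. These events are the height extrema of the vortex lines of a static monochromatic field in three dimensions. Their density is also $1/\pi$ times the product of the line density $1/(3\pi)$ and the mean curvature $2/\sqrt{15}$ [Berry and Dennis 2000]. The two values agree.

In three dimensions, let all waves have wavenumber $k$, with frequencies $\pm\omega$ equally likely. Then (10) and (11) give

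$$R=\frac{3\omega k^3}{20\pi^2},\qquad\frac{B+D}{R}=1-\frac5{3\sqrt3}\approx0.03775,$$

which are Hannay's values. This ensemble is used for numerical comparison in [Taylor 2017].

## *Appendix. Sources for the Kac–Rice formula*

The absence of degenerate zeros is the Bulinskaya-type lemma in section 2 of [Armentano, Azaïs and León 2025]. It applies to a $C^1$ field from an open set $U\subset\mathbb R^n$ to $\mathbb R^n$, provided that the integral over $s\in U$ of the density of $F(s)$ is bounded for values near zero. Under the hypotheses stated in section 2, this holds on every bounded $U$.

Given that, Theorems 6.2 and 6.4 of [Azaïs and Wschebor 2009] give the counting formula for compact $A$, with a bounded continuous function of $F'$ in place of $\chi$. The indicator of an open set is an increasing limit of such functions, so monotone convergence gives the formula for $\chi$. Both sides are locally finite measures in $A$, so equality on compact sets extends to Borel sets.
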